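\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The weak Lefschetz criterion via Frobenius descent]{The weak Lefschetz criterion for monomial complete intersections via Frobenius descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyomuhangi, Marangone, Raicu and Reed, and independently LaClair, determined which monomial complete intersections have the weak Lefschetz property (WLP) in characteristic $p>0$. We give a short proof of their criterion, using only linear algebra and unique factorization of polynomials. After normalization, the top degree of the quotient by the sum of the variables is a $1$-Lipschitz function of the exponents, and it scales under Frobenius. A Wronskian in two variables shows that if WLP fails, then the exponents can be rounded to multiples of $p$ along a path on which this function grows at every step. Dividing by $p$ and repeating gives a formula for the top degree, from which the criterion can be read off.
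\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic $p>0$. To a sequence $\ul{a}\in\ZZ^n_{\geq 0}$ we attach the graded algebra
\[
M_{\ul{a}}=\kk[T_1,\ldots,T_n]/\langle T_1^{1+a_1},\ldots,T_n^{1+a_n}\rangle .
\]
It has the \defi{weak Lefschetz property (WLP)} if multiplication by some linear form has maximal rank from each degree to the next. Over a field of characteristic zero this is always the case, by work of Stanley and Watanabe \cite{Sta,Wat}. In characteristic $p$, various families were treated in \cite{LZ,BK,Cook,KV,Vra,LN}, and the general answer was found recently by Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR-WLP} and by LaClair \cite{LaC}. The purpose of this note is to give a short and self-contained proof.

We state the answer in the notation of \cite{KMRR-WLP}. The letter $q$ always denotes a power $p^k$ with $k\geq 0$. For $\ul{m}\in\ZZ^n_{\geq 0}$ put $|\ul{m}|=m_1+\cdots+m_n$, and let
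\begin{equation}\label{eq:gap}
g_+(\ul{m})=\max\bigl\{\,|\ul{m}|\bmod 2,\ \ 2m_1-|\ul{m}|,\ \ldots,\ 2m_n-|\ul{m}|\,\bigr\}
\end{equation}
be its \defi{nonnegative gap}, where $|\ul{m}|\bmod 2\in\{0,1\}$. We also set
\begin{equation}\label{eq:theta}
\theta_q(r)=q-1-|r+1-q|\quad\text{for }0\leq r\leq 2q-2,\qquad \theta_q(2q-1)=-\infty .
\end{equation}
Thus $\theta_q(r)=r$ for $0\le r\leq q-1$, and $\theta_q(r)=2q-2-r$ for $q-1\leq r\leq 2q-2$.

\begin{definition}
A \defi{$q$-reduction} of $\ul{a}$ is a sequence $\ul{r}\in\{0,\ldots,2q-1\}^n$ such that $\ul{a}=q\ul{m}+\ul{r}$ for some $\ul{m}\in\ZZ^n_{\geq 0}$. In this case we write $g_+(\ul{a};\ul{r})=g_+(\ul{m})$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.2]{KMRR-WLP}}]\label{thm:WLP}
The algebra $M_{\ul{a}}$ has WLP if and only if
\begin{equation}\label{eq:criterion}
\sum_{i=1}^n\theta_q(r_i)\leq\bigl(g_+(\ul{a};\ul{r})+2\bigr)q-2
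\end{equation}
for all $q$ and all $q$-reductions $\ul{r}$ of $\ul{a}$. Only the values $p\leq q\leq(|\ul{a}|+1)/2$ need to be tested.
\end{theorem}

We prove a sharper statement, which is better suited to induction. It is convenient to index the algebra by its exponents $\ul{d}=\ul{a}+\ul{1}\in\ZZ^n_{>0}$, where $\ul{1}=(1,\ldots,1)$, and to write $A_{\ul{d}}=M_{\ul{a}}$. Let $T=T_1+\cdots+T_n$, let $t(\ul{d})$ be the largest degree in which $A_{\ul{d}}/TA_{\ul{d}}$ is non-zero, and define
\[
\varphi(\ul{d})=2\bigl(t(\ul{d})+n-1\bigr)-|\ul{d}|,\qquad \varphi_0(\ul{d})=n-2-g_+(\ul{d}-\ul{1}).
\]
We will see that WLP is equivalent to $\varphi(\ul{d})\leq n-2$, and that it forces $\varphi(\ul{d})=\varphi_0(\ul{d})$. Write $\|\ul{v}\|=\sum|v_i|$ for the taxicab norm. A pair $(q,\ul{b})$ with $\ul{b}\in\ZZ^n_{>0}$ is \defi{admissible for $\ul{d}$} if $|d_i-qb_i|<q$ for all $i$.

\begin{theorem}\label{thm:formula}
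For every $\ul{d}\in\ZZ^n_{>0}$ we have
\[
\varphi(\ul{d})=\max\bigl\{\,q\,\varphi_0(\ul{b})-\|\ul{d}-q\ul{b}\|\ :\ (q,\ul{b})\text{ is admissible for }\ul{d}\,\bigr\}.
\]
\end{theorem}

\begin{example}
Let $p=5$ and $\ul{d}=(6,7,11,12)$, and note that $\varphi_0\leq n-2=2$. The contribution of $q=1$ is at most $2$. For $q=5$ the best choice is $\ul{b}=(1,1,2,2)$, which contributes $5\cdot 2-6=4$. For $q\geq 25$ we must take $\ul{b}=\ul{1}$, which contributes $36-2q<0$. Hence $\varphi(\ul{d})=4$, $t(\ul{d})=17$, and WLP fails. This agrees with a computation in the introduction of \cite{Vra}.
\end{example}

Two proofs of the criterion are known to us. The one in \cite{KMRR-WLP} realizes the graded pieces of $M_{\ul{a}}/TM_{\ul{a}}$ as weight spaces in the cohomology of line bundles on the incidence correspondence, and relies on the character formulas of \cite{KMRR-coh}. LaClair's proof \cite{LaC}, of an equivalent statement about taxicab balls, is more direct and is the closest to ours. In one direction it constructs kernel elements using Frobenius. In the other, it restricts a Jordan block of $T$ to the action of $T^q$, finds the result inside an auxiliary complete intersection, and then adjusts the exponents. Its key input is quoted from \cite[Proposition~3.3]{KMRR-coh}: Jordan blocks of length prime to $p$ are centered about half the socle degree.

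The same fact is central here, and we prove it from scratch with a single Wronskian. The rest of the argument is a descent, which takes the place of both the cohomology and the analysis of $T^q$. We have $\varphi(p\ul{d})=p\varphi(\ul{d})$, and as a function of one exponent $d_i$, $\varphi$ is a maximum of tent functions, one for each Jordan block in the remaining variables. The centering property says that a tent can rise above $n-2$ only if its peak lies over a multiple of $p$. So if WLP fails, we can walk uphill in each coordinate until it is divisible by $p$, then divide by $p$, and start again.

This strategy has its origin in the case $n=3$. When $\ul{d}$ satisfies the triangle inequalities, $\varphi(\ul{d})$ is then the syzygy gap computed by Han \cite{Han}. The idea of combining a Wronskian with Frobenius scaling and a climb to a local maximum comes from Monsky's proof of Han's theorem via Mason's theorem \cite{Mon}. For general $n$, the Lipschitz property and the Frobenius estimate appear in an equivalent form in work of Vraciu \cite{Vra}, who determined $t(\ul{d})$ under restrictions on $\ul{d}$. None of these results is assumed below.

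\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} expresses WLP in terms of $\varphi$. Section~\ref{sec:blocks} contains the Wronskian argument. In Section~\ref{sec:WLP} we carry out the descent and prove Theorems~\ref{thm:formula} and~\ref{thm:WLP}.

\section{Preliminaries}\label{sec:prelim}

This section collects standard facts about Jordan blocks and Hilbert series.

\subsection{Conventions}
We keep the notation $\ul{d}=\ul{a}+\ul{1}$, and write $s=|\ul{a}|$ for the socle degree of $A_{\ul{d}}$, so that
\begin{equation}\label{eq:phi}
\varphi(\ul{d})=n-2+\bigl(2t(\ul{d})-s\bigr).
\end{equation}
WLP can be tested on the linear form $T$ \cite[Proposition~2.2]{MMN}. Indeed, ranks are unchanged by extending $\kk$, having maximal rank is an open condition on the linear form, and a form with no zero coefficient becomes $T$ after rescaling the variables.

\subsection{Jordan blocks}\label{subsec:jordan}
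Let $\delta_c(-j)$ denote the module $\kk[T]/(T^c)$ with its generator in degree $j$. A finite dimensional graded $\kk[T]$-module is a direct sum of such modules, which are unique up to isomorphism and order, and which we call its \defi{blocks}. A block $\delta_c(-j)$ of $A_{\ul{d}}$ has \defi{length} $c$ and \defi{offset}
\[
\omega=2j+c-1-s .
\]
The offset vanishes precisely when the degrees $j,\ldots,j+c-1$ are centered about $s/2$.

Taking the coefficient of $T_1^{a_1}\cdots T_n^{a_n}$ in a product gives a perfect pairing on $A_{\ul{d}}$. It pairs degree $e$ with degree $s-e$, and $T$ is self-adjoint for it. Passing to the dual of a homogeneous Jordan basis, we see that
\begin{equation}\label{eq:duality}
\text{if $A_{\ul{d}}$ has a block of length $c$ and offset $\omega$, it has one of length $c$ and offset $-\omega$.}
\end{equation}

\subsection{Hilbert series and WLP}
Put $P_m=1+z+\cdots+z^m$, so that the Hilbert series of $M_{\ul{a}}$ is $H_{\ul{a}}=P_{a_1}\cdots P_{a_n}=\sum_e h_ez^e$. By \eqref{eq:gap},
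\[
\tau:=\frac{s-g_+(\ul{a})}{2}=\min\bigl\{\lfloor s/2\rfloor,\ s-a_1,\ \ldots,\ s-a_n\bigr\}.
\]
The next lemma is well known (see \cite{RRR}).

\begin{lemma}\label{lem:hilbert}
We have $H_{\ul{a}}=\sum_{0\leq j\leq s/2}\mu_j\,(z^j+\cdots+z^{s-j})$ with all $\mu_j\geq 0$ and $\mu_\tau>0$. In particular $h_e\geq h_{e+1}$ for $e\geq\lfloor s/2\rfloor$, and $h_\tau>h_{\tau-1}$.
\end{lemma}

\begin{proof}
We use induction on $s$ plus the number of non-zero $a_i$. The claim is clear if at most one $a_i$ is non-zero. Otherwise we order $a_1\geq a_2\geq\cdots$, so that $a_2\geq 1$. The identity $P_{a_1}P_{a_2}=P_{a_1+a_2}+zP_{a_1-1}P_{a_2-1}$ gives
\[
H_{\ul{a}}=H_{\ul{a}'}+zH_{\ul{a}''},\qquad \ul{a}'=(a_1+a_2,0,a_3,\ldots),\quad \ul{a}''=(a_1-1,a_2-1,a_3,\ldots).
\]
By induction, it remains to check that $g_+(\ul{a}'')=g_+(\ul{a})$. In passing from $\ul{a}$ to $\ul{a}''$, the terms $2a_i-s$ in \eqref{eq:gap} are unchanged for $i=1,2$. For $i\geq 3$ they start out negative and increase by $2$. As they have the parity of $s$, they remain at most $s\bmod 2$, and do not affect the maximum.
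\end{proof}

\begin{corollary}\label{cor:WLP-phi}
\begin{enumerate}
\item $A_{\ul{d}}$ has WLP if and only if $\varphi(\ul{d})\leq n-2$.
\item We have $\varphi(\ul{d})\geq\varphi_0(\ul{d})$, with equality if $\varphi(\ul{d})\leq n-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:phi}, the inequality $\varphi(\ul{d})\leq n-2$ means that $t(\ul{d})\leq\lfloor s/2\rfloor$, and $\varphi(\ul{d})-\varphi_0(\ul{d})=2(t(\ul{d})-\tau)$.

(1) By duality, it suffices to test the maps $T:(A_{\ul{d}})_e\to(A_{\ul{d}})_{e+1}$ with $e\geq\lfloor s/2\rfloor$. For these, maximal rank means surjectivity by Lemma~\ref{lem:hilbert}, and they are all surjective exactly when $t(\ul{d})\leq\lfloor s/2\rfloor$.

(2) Since $h_\tau>h_{\tau-1}$, we have $t(\ul{d})\geq\tau$. For each $i$, the algebra $A_{\ul{d}}/TA_{\ul{d}}$ is generated by the variables other than $T_i$, so $t(\ul{d})\leq s-a_i$. If moreover $t(\ul{d})\leq\lfloor s/2\rfloor$, then $t(\ul{d})\leq\tau$.
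\end{proof}

\section{Blocks of length prime to $p$}\label{sec:blocks}

In this section we reprove the centering property from \cite{KMRR-coh}, starting with two variables. The assertion $p\nmid u$ in the following lemma is also known \cite{HM}, and it comes out of the same computation.

\begin{lemma}\label{lem:wronskian}
Let $u,v\geq 1$, and let $T=x+y$ act on $N=\kk[x,y]/\langle x^u,y^v\rangle$. If $\delta_c(-j)$ is a block of $N$ and $p\nmid c$, then its offset $\omega=2j+c+1-u-v$ is zero, and $p\nmid u$.
\end{lemma}

\begin{proof}
Let $f\in\kk[x,y]$ be a form of degree $j$ representing a generator of the block. The generator is not in $TN$, so $T\nmid f$. Since it is killed by $T^c$, there are forms $F,G$ of degree $j+c$ with
\[
T^cf=F+G,\qquad x^u\mid F,\qquad y^v\mid G.
\]
If $T$ divided $F$ then it would also divide $G$, and cancelling it would give $T^{c-1}f\in\langle x^u,y^v\rangle$, which is false. So $T\nmid F$. Writing $'$ for $\partial/\partial x$, we consider the Wronskian
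\[
W=FG'-F'G=F\cdot(T^cf)'-F'\cdot T^cf=T^{c-1}\bigl(cFf+T(Ff'-F'f)\bigr).
\]
As $c\neq 0$ in $\kk$, we have $T\nmid cFf$. Hence $W$ is a non-zero form of degree $2(j+c)-1$, divisible by $T^{c-1}$. The first expression for $W$ shows that it is also divisible by $y^v$ and by $x^{u-1}$, and even by $x^u$ if $p\mid u$. Comparing degrees,
\[
2(j+c)-1\geq (c-1)+v+(u-1).
\]
This says that $\omega\geq 0$, and the inequality is strict if $p\mid u$. The same argument applies to the block of length $c$ and offset $-\omega$ provided by \eqref{eq:duality}. Therefore $\omega=0$ and $p\nmid u$.
\end{proof}

\begin{proposition}[{\cite[Proposition~3.3]{KMRR-coh}}]\label{prop:centered}
Every block of $A_{\ul{d}}$ whose length is prime to $p$ has offset zero.
\end{proposition}

\begin{proof}
We use induction on the number of variables. With no variables, the algebra is $\kk$ and the claim is clear. Otherwise $A_{\ul{d}}=B\otimes_{\kk}\kk[T_n]/(T_n^{d_n})$, where $B=A_{(d_1,\ldots,d_{n-1})}$. Decomposing $B$ into blocks $\delta_u(-i)$ writes the $\kk[T]$-module $A_{\ul{d}}$ as a direct sum of the modules
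\[
N(-i),\qquad N=\kk[x,y]/\langle x^u,y^{d_n}\rangle,\quad T=x+y.
\]
Each block of $A_{\ul{d}}$ is therefore of the form $\delta_c(-i-j)$, with $\delta_u(-i)$ a block of $B$ and $\delta_c(-j)$ a block of the corresponding $N$. If $p\nmid c$ then Lemma~\ref{lem:wronskian} gives $2j+c=u+d_n-1$ and $p\nmid u$. By induction, $2i+u-1=s-(d_n-1)$. Adding the two equations gives $2(i+j)+c-1=s$.
\end{proof}

\section{The characterization of WLP}\label{sec:WLP}

We first describe how $\varphi$ changes when all exponents are multiplied by $p$, and when a single exponent varies. The two theorems then follow.

\subsection{Scaling and rounding}

\begin{lemma}\label{lem:scaling}
We have $\varphi(p\ul{d})=p\,\varphi(\ul{d})$.
\end{lemma}

\begin{proof}
Let $R=\kk[T_1,\ldots,T_n]/(T)=\kk[T_1,\ldots,T_{n-1}]$, so that $A_{\ul{d}}/TA_{\ul{d}}=R/\langle T_1^{d_1},\ldots,T_n^{d_n}\rangle$. The $\kk$-algebra isomorphism from $R$ to $R'=\kk[T_1^p,\ldots,T_{n-1}^p]$ given by $T_i\mapsto T_i^p$ for $i<n$ also sends $T_n$ to $T_n^p$. Hence $R'/\langle T_1^{pd_1},\ldots,T_n^{pd_n}\rangle$ has top degree $p\,t(\ul{d})$. Now $R$ is free over $R'$ on the monomials in $T_1,\ldots,T_{n-1}$ with exponents less than $p$, so
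\[
t(p\ul{d})=p\,t(\ul{d})+(n-1)(p-1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tents}
Fix $i$, and let $B$ be the algebra attached to the sequence obtained from $\ul{d}$ by omitting $d_i$. Then
\begin{equation}\label{eq:tents}
\varphi(\ul{d})=n-2+\max\bigl(\omega-|c-d_i|\bigr),
\end{equation}
where $(c,\omega)$ runs over the lengths and offsets of the blocks of $B$. Consequently,
\begin{equation}\label{eq:lipschitz}
|\varphi(\ul{d})-\varphi(\ul{e})|\leq\|\ul{d}-\ul{e}\|\quad\text{for all }\ul{d},\ul{e}\in\ZZ^n_{>0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be the sum of the variables of $B$. Setting $T_i=-L$ identifies $A_{\ul{d}}/TA_{\ul{d}}$ with $B/L^{d_i}B$. The image of a block $\delta_c(-j)$ of $B$ in this quotient has top degree $j+\min(c,d_i)-1$. Since $B$ has socle degree $s-d_i+1$, we have
\[
2\bigl(j+\min(c,d_i)-1\bigr)-s=\omega-|c-d_i|,
\]
and \eqref{eq:tents} follows from \eqref{eq:phi}. As $B$ does not depend on $d_i$, changing $d_i$ by $1$ changes $\varphi$ by at most $1$, which proves \eqref{eq:lipschitz}.
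\end{proof}

\begin{lemma}\label{lem:rounding}
If $\varphi(\ul{d})>n-2$, then there exists $\ul{e}\in\ZZ^n_{>0}$ such that $|d_i-pe_i|<p$ for all $i$ and
\[
\varphi(p\ul{e})\geq\varphi(\ul{d})+\|\ul{d}-p\ul{e}\|.
\]
\end{lemma}

\begin{proof}
Fix $i$ and choose a block attaining the maximum in \eqref{eq:tents}. The hypothesis forces $\omega>0$, so $p\mid c$ by Proposition~\ref{prop:centered}. Let $pe_i$ be the first multiple of $p$ that we meet in going from $d_i$ to $c$, endpoints included. Then $e_i\geq 1$ and $|d_i-pe_i|<p$. Replacing $d_i$ by $pe_i$ increases the term of this block in \eqref{eq:tents} by $|d_i-pe_i|$, so it increases $\varphi$ by at least that much. In particular $\varphi$ stays above $n-2$, and we can do this for $i=1,\ldots,n$ in turn.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:formula}}
For any $q$ and any $\ul{b}\in\ZZ^n_{>0}$, it follows from \eqref{eq:lipschitz}, Lemma~\ref{lem:scaling} and Corollary~\ref{cor:WLP-phi}(2) that
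\[
\varphi(\ul{d})\geq\varphi(q\ul{b})-\|\ul{d}-q\ul{b}\|=q\,\varphi(\ul{b})-\|\ul{d}-q\ul{b}\|\geq q\,\varphi_0(\ul{b})-\|\ul{d}-q\ul{b}\|.
\]

We show by induction on $|\ul{d}|$ that some admissible pair gives the reverse inequality. If $\varphi(\ul{d})\leq n-2$, then $(1,\ul{d})$ works by Corollary~\ref{cor:WLP-phi}(2). This covers $\ul{d}=\ul{1}$, for which $t(\ul{d})=s=0$.

If $\varphi(\ul{d})>n-2$, take $\ul{e}$ as in Lemma~\ref{lem:rounding}. Since $e_i\leq\lceil d_i/p\rceil$ and $\ul{d}\neq\ul{1}$, we have $|\ul{e}|<|\ul{d}|$. By induction there is a pair $(q,\ul{b})$, admissible for $\ul{e}$, with $\varphi(\ul{e})\leq q\,\varphi_0(\ul{b})-\|\ul{e}-q\ul{b}\|$. The pair $(pq,\ul{b})$ is admissible for $\ul{d}$, because $|d_i-pqb_i|\leq(p-1)+p(q-1)<pq$. Using Lemmas~\ref{lem:rounding} and~\ref{lem:scaling} and the triangle inequality, we get
\begin{align*}
\varphi(\ul{d})&\leq p\,\varphi(\ul{e})-\|\ul{d}-p\ul{e}\|\\
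&\leq pq\,\varphi_0(\ul{b})-\|p\ul{e}-pq\ul{b}\|-\|\ul{d}-p\ul{e}\|\\
&\leq pq\,\varphi_0(\ul{b})-\|\ul{d}-pq\ul{b}\|,
\end{align*}
which completes the induction.\qed

\subsection{The proof of Theorem~\ref{thm:WLP}}
A $q$-reduction with some $r_i=2q-1$ satisfies \eqref{eq:criterion} trivially. The other $q$-reductions $\ul{r}=\ul{a}-q\ul{m}$ correspond bijectively to the admissible pairs $(q,\ul{b})$ for $\ul{d}$ via $\ul{b}=\ul{m}+\ul{1}$, since $d_i-qb_i=r_i+1-q$. By \eqref{eq:theta} we have $|d_i-qb_i|=q-1-\theta_q(r_i)$, hence
\[
q\,\varphi_0(\ul{b})-\|\ul{d}-q\ul{b}\|=n+\sum_{i=1}^n\theta_q(r_i)-\bigl(g_+(\ul{a};\ul{r})+2\bigr)q .
\]
This quantity is at most $n-2$ exactly when \eqref{eq:criterion} holds. By Theorem~\ref{thm:formula}, the inequalities \eqref{eq:criterion} are together equivalent to $\varphi(\ul{d})\leq n-2$, which is equivalent to WLP by Corollary~\ref{cor:WLP-phi}(1).

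Finally, suppose that \eqref{eq:criterion} fails for some $q$ and $\ul{r}$. Then $\sum_i\theta_q(r_i)\geq 2q-1$. Since $\theta_1\leq 0$, this forces $q\geq p$. Since $\theta_q(r_i)\leq r_i\leq a_i$, it also forces $q\leq(|\ul{a}|+1)/2$.\qed

\end{document}
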